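\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Mat}{{\rm Mat}_2}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{\bf The automorphism group of the\\ $q$-Onsager algebra $\mathcal O_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Onsager algebra $\OO_q$ has generators $A$, $A^*$ subject to the $q$-Dolan/Grady relations. We determine its automorphism group, over any field of characteristic zero and for any $q$ that is not a root of unity. The group is generated by the Lusztig automorphism $L$, the interchange of $A$ and $A^*$, and the sign changes. It is isomorphic to $(\mathbb Z_2\times\mathbb Z_2)\rtimes(\mathbb Z*\mathbb Z_2)$, and it acts simply transitively on the generating pairs of $\OO_q$ that satisfy the $q$-Dolan/Grady relations. We deduce this from a classification of the elements of $\OO_q$ that satisfy a higher order $q$-Dolan/Grady relation with every element. As an application, we obtain a converse to Terwilliger's theorem on twisting finite-dimensional modules via $L$. The proof passes through roots of unity to a Poisson algebra of periodic Stokes matrices.
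\end{abstract}

\section{Introduction}

Our subject is the automorphism group of the $q$-Onsager algebra. We start with some notation. Throughout, $\F$ is a field of characteristic zero, and $q\in\F$ is neither zero nor a root of unity. We write $[X,Y]=XY-YX$ and $[X,Y]_q=qXY-q^{-1}YX$. The Chebyshev polynomial $T_m$ is given by $T_m(\zeta+\zeta^{-1})=\zeta^m+\zeta^{-m}$.

\begin{definition}\rm (See \cite{bas,qSerre}.)
The $\F$-algebra $\OO_q$ has generators $A$, $A^*$ subject to the {\it $q$-Dolan/Grady relations}
\begin{align*}
[A,[A,[A,A^*]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A^*,A],\\
[A^*,[A^*,[A^*,A]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A,A^*].
\end{align*}
\end{definition}

\noindent These relations govern the tridiagonal pairs of $q$-Racah type \cite{augmented,qSerre}. The algebra is also a symmetry algebra of integrable models with boundary \cite{bas}, and it is the basic example of a quantum symmetric pair coideal subalgebra of affine type \cite{kolb}. Much of its structure theory rests on the following result of Baseilhac and Kolb.

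\begin{lemma}{\rm (See \cite[Section 2]{BK}.)}
The algebra $\OO_q$ has an automorphism $L$ with
\begin{align*}
L(A)=A,\qquad L(A^*)=A^*+\frac{[A,[A,A^*]_q]}{(q-q^{-1})(q^2-q^{-2})}.
\end{align*}
Its inverse is obtained by replacing $[A,A^*]_q$ with $[A,A^*]_{q^{-1}}$.
\end{lemma}

\noindent Let $\sigma$ be the automorphism that interchanges $A$, $A^*$. Put $L^*=\sigma L\sigma$ and $G=\langle L,\sigma\rangle$. Let $\Sigma$ be the group of the four automorphisms $A\mapsto\pm A$, $A^*\mapsto\pm A^*$.
\medskip

\noindent The Lusztig automorphisms $L$, $L^*$ produce the root vectors and PBW bases of $\OO_q$ \cite{BK,zhu}. Terwilliger expressed $L$ by a closed formula \cite{terLusztig} and proved that $L$, $L^*$ generate a free group \cite{qOnsUniv}. In \cite{twist} he showed that twisting via $L$ does not change the isomorphism class of a finite-dimensional irreducible module on which $A$, $A^*$ are diagonalizable. Braid group symmetries of other quantum symmetric pairs are constructed in \cite{WZ}. These works construct and study particular automorphisms. As far as we know, it has remained open whether $\OO_q$ has any others.
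\medskip

\noindent We prove that it does not:
\begin{align*}
{\rm Aut}(\OO_q)=\Sigma\rtimes G\cong(\mathbb Z_2\times\mathbb Z_2)\rtimes(\mathbb Z*\mathbb Z_2).
\end{align*}
Moreover, every generating pair of $\OO_q$ that satisfies the $q$-Dolan/Grady relations is the image of $A$, $A^*$ under this group. Both facts follow from a result about single elements. We call $X\in\OO_q$ {\it integrable} if it satisfies a higher order $q$-Dolan/Grady relation with each element of $\OO_q$; see Definition \ref{def:int}. We show that the nonscalar integrable elements are exactly the $\pm T_m(\gamma(A))$ with $m\geq1$ and $\gamma\in G$. We also show that the twisting property from \cite{twist} characterizes $\langle L,L^*\rangle$ inside ${\rm Aut}(\OO_q)$. Our main results are Theorems \ref{thm:int}--\ref{thm:twist}. They are counterparts of Dixmier's results on the Weyl algebra \cite{dix}. Related rigidity theorems are due to Yakimov for $U_q^+(\mathfrak g)$ of finite type \cite{yak}, and to March\'e and Simon for character varieties \cite{MS}.
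\medskip

\noindent The proof has two parts. First we reduce $\OO_q$ modulo primes at which $q$ has large odd order $\ell$. For integrable $X$ the element $T_\ell(X)$ becomes central, and in the limit we get an element of a Poisson algebra $\PP$. The passage from a noncommutative algebra to the Poisson centers of its reductions is borrowed from work on the Weyl algebra \cite{BeKo,tsu}. Such centers are studied in \cite{BeckKac,DKP} for quantum groups, and in \cite{SZ} for quantum symmetric pairs of finite type. We realize $\PP$ by functions on periodic Stokes matrices. The bracket and braid group action on Stokes matrices are known \cite{bondal,ugaglia}, as are versions for loop algebras \cite{CM,MR}; we derive the formulas that we need.

The second part is the main new step. We attach to our function a lattice in a two-dimensional space over a field of Laurent series, and show that the function is constant on certain affine subspaces determined by the lattice. A polynomial takes the same value on two such subspaces if they meet. This restricts the lattice so strongly that an element of $G$ moves it closer to the standard lattice, and we finish by induction.
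\medskip

\noindent Here is the plan. Section 2 bounds the center of $\OO_q$ at a root of unity. Section 3 treats integrable elements and the group $G$. Sections 4 and 5 describe the Stokes matrices and $\PP$. Section 6 contains the lattice argument. Section 7 connects $\PP$ with $\OO_q$, and Section 8 gives the main results.

\section{The algebra $\OO_q$ at a root of unity}

Put $\mathbb A=\mathbb Z[q^{\pm1},(q^4-1)^{-1}]\subseteq\F$. Let $U$ be the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. It has generators $E_0$, $F_0$ subject to the $q$-Serre relations, that is, the $q$-Dolan/Grady relations with zero on the right. We abbreviate Damiani's root vectors by
\begin{align*}
E_j=E_{j\delta+\alpha_0},\qquad F_j=E_{j\delta+\alpha_1},\qquad \Theta_i=(q^{-1}-q)E_{i\delta}\qquad(j\geq0,\ i\geq1).
\end{align*}
They have degrees $2j+1$, $2j+1$, $2i$, and they are $\mathbb A$-linear combinations of words in $E_0$, $F_0$. Put $\Theta_0=1$.

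\begin{lemma}\label{lem:dam}
{\rm (See \cite{damiani}, \cite[Sections 1, 3]{catalan}.)}
The ordered monomials in $E_0<E_1<\cdots<\Theta_1<\Theta_2<\cdots<F_1<F_0$ form a basis of $U$. The $\Theta_i$ commute, and
\begin{align*}
&F_iE_j=q^2E_jF_i+*\,\Theta_{i+j+1},\\
&E_iE_j=q^{-2}E_jE_i+\sum_{1\leq l\leq (i-j)/2}*\,E_{j+l}E_{i-l}\qquad(i>j),\\
&F_jF_i=q^{-2}F_iF_j+\sum_{1\leq l\leq (i-j)/2}*\,F_{i-l}F_{j+l}\qquad(i>j),\\
&\Theta_iE_j=\sum_{l=0}^ic_lE_{j+l}\Theta_{i-l},\qquad F_j\Theta_i=\sum_{l=0}^ic_l\Theta_{i-l}F_{j+l}.
\end{align*}
Here each $*$ lies in $\mathbb A$, and $\sum_l c_lw^l=(1-q^2w)/(1-q^{-2}w)$.
\end{lemma}

\noindent Thus the ordered monomials form an $\mathbb A$-basis of the $\mathbb A$-subalgebra $U_{\mathbb A}$ generated by $E_0$, $F_0$. Let $\OO_{\mathbb A}$ be the $\mathbb A$-subalgebra of $\OO_q$ generated by $A$, $A^*$; it is stable under $G$. For a commutative $\mathbb A$-algebra $R$, put $U_R=R\otimes_{\mathbb A} U_{\mathbb A}$ and $\OO_R=R\otimes_{\mathbb A}\OO_{\mathbb A}$. We use two filtrations of $\OO_R$. One is by degree, meaning word length. The other is lexicographic, first by the degree in $A^*$ and then by the degree in $A$.

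\begin{lemma}\label{lem:gr}
We have $\OO_\F=\OO_q$. The $\mathbb A$-module $\OO_{\mathbb A}$ has a basis compatible with both filtrations, and for either one ${\rm gr}\,\OO_R=U_R$.
\end{lemma}
\begin{proof}
We use the algebra $\square_q$ with generators $x_0,\dots,x_3$ from \cite{pospart}. By \cite[Propositions 5.5, 5.6]{pospart}, the space $\square_q/(\square_qx_1+\square_qx_3)$ is identified with $U$, and $\OO_q$ acts on it by $A\mapsto x_0+x_1$, $A^*\mapsto x_2+x_3$. Here $x_0$, $x_2$ act as left multiplication by $E_0$, $F_0$. By the $q$-Weyl relations of $\square_q$, each of $x_1$, $x_3$ sends a word to a $\mathbb Z[q^{\pm1}]$-linear combination of words with one letter deleted. So the map $Z\mapsto Z\cdot1$ sends a word in $A$, $A^*$ to the same word in $E_0$, $F_0$ plus an $\mathbb A$-linear combination of proper subwords. Hence it maps each filtration piece of $\OO_{\mathbb A}$ onto the corresponding piece of $U_{\mathbb A}$. It is injective on $\OO_q$ by a dimension count, since ${\rm gr}\,\OO_q$ is a quotient of $U$. The preimages of the ordered monomials form the required basis.
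\end{proof}

\noindent Fix $n\geq1$. Give $\Theta_i$ {\it size} $0$, give $E_j$ and $F_j$ size $1+\max(n-j,0)^2$, and add sizes over products. In each relation of Lemma \ref{lem:dam}, call the terms on the right other than the first {\it corrections}. By convexity, no correction has larger size than the left side. It has strictly smaller size in the first relation, and in the other relations when $j<n$. Taking $n$ larger than the degree, we see that the relations rewrite any product as a combination of ordered monomials in finitely many steps. Hence for every $n$ the size defines an algebra filtration of $U_R$.

\begin{lemma}\label{lem:dom}
Let $\kappa$ be a field and an $\mathbb A$-algebra. Then $\OO_\kappa$ is a domain, and both the degree and the degree in $A^*$ are additive on products.
\end{lemma}
\begin{proof}
Given two nonzero elements of $U_\kappa$, take $n$ larger than the sum of their degrees. Their parts of largest size multiply as in a skew polynomial ring. So $U_\kappa$ is a domain, and Lemma \ref{lem:gr} applies.
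\end{proof}

\noindent Consider a polynomial ring with two variables of each odd degree and one variable of each positive even degree. Let $\mathsf p(N)$ be the number of its monomials of degree at most $N$.

\begin{proposition}\label{prop:center}
Assume that $q$ has odd order $\ell$ in $\kappa$. Then the central elements of $\OO_\kappa$ of degree at most $N\ell$ form a space of dimension at most $\mathsf p(N)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:gr} we may replace $\OO_\kappa$ by $U_\kappa$. Take $n>N\ell$. Write the part of largest size of a central element of degree at most $N\ell$ as $\sum_{a,b}E^af_{ab}F^b$. Here $E^a$, $F^b$ are ordered monomials with exponents $a_i$, $b_i$, and $f_{ab}$ is a polynomial in the $\Theta_i$. Only indices less than $n$ occur. This sum commutes with $E_j$ and $F_j$ modulo terms of smaller size.

For a polynomial $f$ in the $\Theta_i$ we have $fE_j=\sum_lE_{j+l}f^{(l)}$, where $\sum_lf^{(l)}w^l$ is obtained from $f$ by the substitution
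\begin{align}\label{eq:subst}
\Theta(z)\mapsto\Theta(z)\,\frac{1-q^2wz}{1-q^{-2}wz},\qquad\quad \Theta(z)=\sum_{i\geq0}\Theta_iz^i.
\end{align}
Suppose that $f_{ab}\neq0$. Commuting with $E_j$ and comparing ordered monomials, we get
\begin{align*}
\sum_{i>j}a_i-\sum_{i<j}a_i-\sum_ib_i\equiv0\pmod\ell\qquad(0\leq j\leq n).
\end{align*}
For $j=n$ the terms with $l>0$ do not drop in size, so we also get $f_{ab}^{(l)}=0$ for $l>0$. Consecutive congruences give $a_j+a_{j+1}\equiv0$. Since $a_n=0$, every $a_j$ is divisible by $\ell$. Commuting with the $F_j$ gives the same for the $b_j$.

View $f_{ab}$ as a symmetric polynomial in $u_1,\dots,u_n$ by putting $\Theta(z)=\prod_i(1-u_iz)$. It is invariant under (\ref{eq:subst}). For $w=q^2u_1$ this substitution replaces $u_1$ by $q^4u_1$. So $f_{ab}$ is a symmetric polynomial in $u_1^\ell,\dots,u_n^\ell$. The sums that meet all these conditions lie in a space of dimension $\mathsf p(N)$.
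\end{proof}

\section{Integrable elements and the group $G$}

Fix a nonscalar $X\in\OO_q$. Make $\OO_q$ a module over $\F[x,y]$ by $xZ=XZ$ and $yZ=ZX$. It is torsion-free over $\F[x]$ by Lemma \ref{lem:dom}. Write $x=\zeta+\zeta^{-1}$, put $y_j=\zeta q^{2j}+\zeta^{-1}q^{-2j}$, and define
\begin{align*}
\Pi_r(x,y)=\prod_{|j|\leq r}(y-y_j)=(y-x)\prod_{j=1}^r\bigl(x^2-(q^{2j}+q^{-2j})xy+y^2+(q^{2j}-q^{-2j})^2\bigr).
\end{align*}

\begin{definition}\label{def:int}\rm
The {\it $X$-order} of $Z\in\OO_q$ is the least $r$ such that $\Pi_rZ=0$, or $\infty$ if there is none. We call $X$ {\it integrable} if every element of $\OO_q$ has finite $X$-order.
\end{definition}

\noindent The elements of finite $X$-order are the $X$-standard elements of \cite{terLusztig}. The first $q$-Dolan/Grady relation says that $A^*$ has $A$-order at most $1$. If $Z$ has $X$-order at most $r$, then in $\F(\zeta)\otimes_{\F[x]}\OO_q$ we have $Z=\sum_{|j|\leq r}Z_j$ with $yZ_j=y_jZ_j$. We call $Z_j$ the {\it component of weight $j$}.

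\begin{lemma}\label{lem:order}
The following hold.
\begin{enumerate}
\item[\rm(i)] The $X$-order of a product is at most the sum of the $X$-orders of its factors.
\item[\rm(ii)] If $X=A$ and $Z\in\F[A^*]$, then $L(Z)=\sum_j\mu_jZ_j$, where $\mu_j=\zeta^{-2j}q^{-2j^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_1,\dots,Y_n$ have finite $X$-orders $r_1,\dots,r_n$. The linear map
\begin{align*}
\F[x_0,\dots,x_n]\to\OO_q,\qquad x_0^{i_0}\cdots x_n^{i_n}\mapsto X^{i_0}Y_1X^{i_1}\cdots Y_nX^{i_n}
\end{align*}
factors through the quotient by the polynomials $\Pi_{r_i}(x_{i-1},x_i)$. This quotient is free over $\F[x_0]$. Over $\F(\zeta)$, with $x_0=\zeta+\zeta^{-1}$, it becomes the algebra of functions on the finite set of points $(y_{j_0},\dots,y_{j_n})$ with $j_0=0$ and $|j_i-j_{i-1}|\leq r_i$. The polynomial $\Pi_{r_1+\cdots+r_n}(x_0,x_n)$ vanishes on this set, which gives (i).

For (ii) take all $Y_i=A^*$. We have $L(A^*)=\phi(x,y)A^*$, where
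\begin{align*}
\phi(x,y)=1+\frac{(x-y)(qx-q^{-1}y)}{(q-q^{-1})(q^2-q^{-2})}.
\end{align*}
One checks, as in \cite[Section 3]{twist}, that $\phi(y_i,y_j)=\mu_j/\mu_i$ for $|i-j|\leq1$. So $\prod_i\phi(x_{i-1},x_i)$ takes the value $\mu_{j_n}$ at the above point.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $f\in\F[x]$ have degree $m\geq1$. Then $f(A)$ is integrable if and only if $f=\pm T_m$.
\end{lemma}
\begin{proof}
Take weights with respect to $A$. Since $T_m(y_{\pm1})=\zeta^mq^{\pm2m}+\zeta^{-m}q^{\mp2m}$, the element $A^*$ has order at most $m$ with respect to $\pm T_m(A)$. So $\pm T_m(A)$ is integrable by Lemma \ref{lem:order}(i).

Conversely, let $f(A)$ be integrable. Write $f(x)=w+w^{-1}$ with $w\in\F((\zeta^{-1}))$ of degree $m$. As $[A,A^*]\neq0$, the element $A^*$ has a nonzero component of some weight $i=\pm1$. Hence $\Pi_r(f(x),f(y_i))=0$ for some $r$, and so $w(q^{2i}\zeta)=q^{2j}w(\zeta)$ for some $j$. Since $q$ is not a root of unity, $w=c\zeta^m$. The symmetry $\zeta\mapsto\zeta^{-1}$ of $f(x)$ gives $c=\pm1$.
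\end{proof}

\noindent The first assertion of the next lemma is essentially in \cite[Section 2]{qOnsUniv}.

\begin{lemma}\label{lem:G}
The group $G$ is the free product $\langle L\rangle*\langle\sigma\rangle\cong\mathbb Z*\mathbb Z_2$. If $\gamma\in G$ and $\gamma(A)$ has $A$-order at most $1$, then $\gamma(A)$ equals $A$ or $L^n(A^*)$ for some $n\in\mathbb Z$.
\end{lemma}
\begin{proof}
We use the quantum torus, as in \cite{FG}. It has a basis $e_p$ $(p\in\mathbb Z^2)$ with $e_pe_{p'}=q^{\det(p,p')}e_{p+p'}$, and ${\rm SL}_2(\mathbb Z)$ acts on it. Put $\theta_p=e_p+e_{-p}$ and $\zeta=e_{(1,0)}$. Then $e_{(m,n)}\theta_{(1,0)}=y_{-n}e_{(m,n)}$, so $\theta_{(m,n)}$ has $\theta_{(1,0)}$-order $|n|$. Hence there is a homomorphism $\psi$ on $\OO_q$ with $\psi(A)=\theta_{(1,0)}$ and $\psi(A^*)=\theta_{(0,1)}$. It sends $L(A^*)$ to $\mu_{-1}e_{(0,1)}+\mu_1e_{(0,-1)}=\theta_{(2,1)}$. So $\psi$ intertwines $L$, $\sigma$ with $\sm1201$, $\sm0{-1}10$.

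In ${\rm PSL}_2(\mathbb Z)$ these matrices generate the theta group. This is the free product of the two cyclic groups, and consists of the matrices that are diagonal or antidiagonal modulo $2$. It acts faithfully on the image of $\psi$, so it is isomorphic to $G$. The stabilizer of $\pm(1,0)$ is $\langle L\rangle$, so $\gamma(A)$ is determined by $\psi(\gamma(A))$. Under our hypothesis $\psi(\gamma(A))$ is $\theta_{(1,0)}$ or $\theta_{(2n,1)}=\psi(L^n(A^*))$.
\end{proof}

\section{Periodic Stokes matrices}

In Sections 4--6, $\kk$ is a field of characteristic zero. Let $\NN$ be the infinite-dimensional affine space of $2\times2$ matrices
\begin{align*}
S=S_0+S_1t+S_2t^2+\cdots,\qquad S_0=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},
\end{align*}
and put $\beta=(S_1)_{21}$. Let $\kk[\NN]$ be the polynomial ring in $\alpha$ and the entries of $S_1,S_2,\dots$, and let $\K$ be its fraction field. Write $\m=\Mat(\K[[t]])$. For a matrix unit $\epsilon_{ij}$, the {\it height} of $t^m\epsilon_{ij}$ is $2m+j-i$. Let $\n\subseteq\m$ consist of the matrices all of whose terms have positive height. The map $\partial\mapsto\partial S$ identifies the $\kk$-derivations of $\K$ with $\n=\n S=S\n$. Derivations act on series coefficientwise.

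Let $(M,N)$ be the coefficient of $t^0$ in ${\rm tr}(MN)$. Note that $(\n,\n)=(\m,t\m)=0$ and $\n^\perp\subseteq\m$. For matrices of Laurent polynomials put $M^\dagger(t)=M(t^{-1})^{\sf T}$. Then $(M^\dagger,N^\dagger)=(M,N)$.

\begin{lemma}\label{lem:M}
For $Z\in\K$ there is a unique $M_Z\in\Mat(\K[t^{\pm1}])$ such that $M_ZS+SM_Z^\dagger\in\n$ and $\partial Z=(M_Z,\partial S\,S^{-1})$ for every derivation $\partial$. Moreover, for all derivations $\partial$, $\partial'$,
\begin{align}
&\partial Z=-(M_Z^\dagger,S^{-1}\partial S),\label{eq:left}\\
&(\partial M_Z,\partial'S\,S^{-1})+(\partial'M_Z^\dagger,S^{-1}\partial S)=0.\label{eq:hess}
\end{align}
\end{lemma}
\begin{proof}
Split $M_Z=M_-+M_0+M_+$ by the sign of the height. The condition on $\partial Z$ determines $M_-$, which is a finite sum because $Z$ involves finitely many variables. The other condition reads $S^{-1}M_-S+2M_0+M_+^\dagger\in\n$, and it determines $M_0$, $M_+$. Since $S^{-1}M_ZS+M_Z^\dagger\in\n$, we get (\ref{eq:left}).

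Equation (\ref{eq:hess}) is $\K$-bilinear and involves finitely many coefficients of $\partial S$, $\partial'S$. So we may assume that $\partial S=S\mu$ and $\partial'S=\nu S$, where $\mu$, $\nu$ have coefficients in $\kk$. These derivations commute, and (\ref{eq:hess}) says that $\partial\partial'Z=\partial'\partial Z$.
\end{proof}

\noindent Let $\xi_Z$ be the derivation with $\xi_ZS=M_ZS+SM_Z^\dagger$, and put $\{Z,Y\}=\xi_ZY$.

\begin{lemma}\label{lem:poisson}
This is a Poisson bracket on $\K$ and on $\kk[\NN]$, and
\begin{align}\label{eq:zc}
M_{\{Z,Y\}}=\xi_ZM_Y-\xi_YM_Z+[M_Y,M_Z].
\end{align}
\end{lemma}
\begin{proof}
For any matrix $N$ of Laurent polynomials,
\begin{align}\label{eq:adj}
(M_Y,N+SN^\dagger S^{-1})=(N^\dagger,S^{-1}\xi_YS).
\end{align}
Taking $N=M_Z$ and using (\ref{eq:left}), we get $\{Z,Y\}=-\{Y,Z\}$. Let $M$ be the right side of (\ref{eq:zc}). Expanding gives $[\xi_Z,\xi_Y]S=MS+SM^\dagger$, so this matrix lies in $\n$. Let $\partial S=\nu S$, where $\nu$ has coefficients in $\kk$. Then $[\xi_Z,\partial]S=([\nu,M_Z]-\partial M_Z)S-S\,\partial M_Z^\dagger$. By (\ref{eq:adj}) and (\ref{eq:hess}),
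\begin{align*}
\partial\{Z,Y\}&=\xi_Z\partial Y-[\xi_Z,\partial]Y\\
&=(\xi_ZM_Y+[M_Y,M_Z],\nu)+(\partial M_Z^\dagger,S^{-1}\xi_YS)=(M,\nu).
\end{align*}
This proves (\ref{eq:zc}) and the Jacobi identity $\xi_{\{Z,Y\}}=[\xi_Z,\xi_Y]$. If $Z\in\kk[\NN]$, then $M_Z$ has coefficients in $\kk[\NN]$ by construction.
\end{proof}

\begin{definition}\rm
A {\it lattice} is a free $\K[[t]]$-submodule of rank two in the space $\K((t))^2$ of row vectors. It is {\it $Z$-invariant} if it is stable under $\nabla_Z:v\mapsto\xi_Zv+vM_Z$. We put $\Lambda_0=\K[[t]]^2$.
\end{definition}

\noindent The lattice $\Lambda_0$ is $Z$-invariant if and only if $M_Z\in\m$, that is, if and only if $Z\in\kk(\alpha)$. Next we describe some symmetries. Put
\begin{align*}
W=\begin{pmatrix}0&1\\t&0\end{pmatrix},\qquad J=\begin{pmatrix}\alpha&-1\\1&0\end{pmatrix}.
\end{align*}
One checks that $M_\alpha=J-\frac\alpha2I$. Define an involution $\sigma$ of $\K$ by $\sigma(S)=WSW^{-1}$; it interchanges $\alpha$, $\beta$. For $a,b\in\kk[\alpha]$, not both zero, put
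\begin{align}\label{eq:Q}
Q=aJ+bI=\begin{pmatrix}\alpha a+b&-a\\a&b\end{pmatrix},\qquad\Delta=\det Q=a^2+\alpha ab+b^2.
\end{align}
We have $\Delta\neq0$ since $\alpha^2-4$ is not a square, and $QS_0Q^\dagger=\Delta S_0$. So $\rho(S)=\Delta^{-1}QSQ^\dagger$ defines an automorphism $\rho$ of $\K$ that fixes $\alpha$.

\begin{lemma}\label{lem:sym}
The maps $\sigma$, $\rho$ preserve the bracket. For a lattice $\Lambda$ the following are equivalent: {\rm(i)} $\Lambda$ is $Z$-invariant; {\rm(ii)} $\sigma(\Lambda)W$ is $\sigma(Z)$-invariant; {\rm(iii)} $\rho(\Lambda)Q$ is $\rho(Z)$-invariant.
\end{lemma}
\begin{proof}
We have $W^\dagger=W^{-1}$ and $W\n W^{-1}=\n$. So $M_{\sigma(Z)}=W^{-1}\sigma(M_Z)W$, which gives the assertions about $\sigma$.

For $\rho$, adjoin $\sqrt\Delta$ and rescale $a$, $b$ so that $\Delta=1$. This changes neither $\rho$ nor the lattice $\rho(\Lambda)Q$. Writing a dot for $d/d\alpha$, we compute
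\begin{align*}
(\dot QQ^{-1})_{12}=a^2+a\dot b-\dot ab=-(Q^{-1}\dot Q)_{21}.
\end{align*}
Put $S'=\rho(S)$, $N=\rho(M_Z)$, $\xi=\rho\xi_Z\rho^{-1}$ and $M=Q^{-1}NQ-(\xi\alpha)Q^{-1}\dot Q$. From $\xi S'=NS'+S'N^\dagger$ we get $\xi S=MS+SM^\dagger$. By the chain rule and (\ref{eq:adj}),
\begin{align*}
\partial(\rho Z)&=(N,\partial S'\,S'^{-1})\\
&=(Q^{-1}NQ,\partial S\,S^{-1})+(\partial\alpha)(\xi\alpha)(\dot QQ^{-1})_{12}=(M,\partial S\,S^{-1}).
\end{align*}
Hence $M_{\rho(Z)}=M$ and $\xi_{\rho(Z)}=\xi$. Consequently $\nabla_{\rho(Z)}(\rho(v)Q)=\rho(\nabla_Zv)Q$.
\end{proof}

\noindent By Lemma \ref{lem:G}, the group $G$ acts on $\kk[\NN]$ by Poisson automorphisms, with $\sigma$ as above and $L(S)=JSJ^\dagger$. Since $M_\alpha^2=\frac14(\alpha^2-4)I$, we have
\begin{align}\label{eq:Lcl}
\xi_\alpha^3S=(\alpha^2-4)\xi_\alpha S,\qquad L^{\pm1}(S)=S+\tfrac12(\xi_\alpha^2\pm\alpha\xi_\alpha)S.
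\end{align}

\section{The Poisson algebra $\PP$}

\begin{definition}\rm
Let $\PP$ be the Poisson $\kk$-algebra with generators $\alpha$, $\beta$ and relations
\begin{align*}
\{\alpha,\{\alpha,\{\alpha,\beta\}\}\}=(\alpha^2-4)\{\alpha,\beta\},\qquad
\{\beta,\{\beta,\{\beta,\alpha\}\}\}=(\beta^2-4)\{\beta,\alpha\}.
\end{align*}
\end{definition}

\noindent Let $\mathfrak l$ be the graded Lie algebra with two generators and the same relations with zero on the right. By \cite[Theorems 7.4, 9.11]{kac}, $\mathfrak l$ is the Lie algebra of traceless matrices over $\kk[t^{-1}]$ whose terms have negative height, with generators $\epsilon_{21}$, $t^{-1}\epsilon_{12}$. Its component $\mathfrak l_n$ has dimension $2$ for odd $n$ and $1$ for even $n\geq2$. Choose a basis of $\mathfrak l$ consisting of Lie monomials $b$. Let $Z_b\in\PP$ be the corresponding iterated bracket of $\alpha$, $\beta$, and extend this notation linearly.

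\begin{lemma}\label{lem:P}
The following hold.
\begin{enumerate}
\item[\rm(i)] $\PP$ is the polynomial algebra in the $Z_b$, and it embeds in $\kk[\NN]$ as the Poisson subalgebra generated by $\alpha$, $\beta$. It is stable under $G$.
\item[\rm(ii)] $M_Z$ is traceless for $Z\in\PP$. Every traceless matrix over $\K((t))$ is congruent modulo $\m$ to a $\K$-linear combination of such matrices.
\item[\rm(iii)] If $\mathfrak p$ is a nonzero prime Poisson ideal of $\PP$, then $\PP/\mathfrak p$ has finite transcendence degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\PP_n$ be the commutative subalgebra generated by the $Z_b$ with $\deg b\leq n$. By the relations, the Leibniz rule and induction, a Lie monomial of degree $n$ in $\alpha$, $\beta$ is congruent modulo $\PP_{n-1}$ to $Z_c$, where $c\in\mathfrak l_n$ is the same monomial. So $\PP=\bigcup_n\PP_n$.

By (\ref{eq:Lcl}) and the symmetry $\sigma$, there is a Poisson map $\PP\to\kk[\NN]$ with $G$-stable image. The matrices $M_\alpha$, $M_\beta$ are traceless, with lowest terms $\epsilon_{21}$, $t^{-1}\epsilon_{12}$. By (\ref{eq:zc}) and induction, $M_{Z_b}$ is traceless and equals $\pm b$ plus terms of larger height. This gives (ii). It also shows that the images of the $Z_b$ have linearly independent differentials, which gives (i).

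For (iii), let $\mathbb E$ be the fraction field of $\PP/\mathfrak p$. To $f\in\mathfrak p\cap\PP_n$ attach the symbol $\sum_{\deg b=n}(\partial f/\partial Z_b)\,b\in\mathbb E\otimes\mathfrak l_n$. Bracketing $f$ with $\alpha$ or $\beta$ brackets its symbol with the corresponding generator of $\mathfrak l$. So the symbols span a graded ideal of $\mathbb E\otimes\mathfrak l$. This ideal is nonzero, as one sees from a nonzero $f\in\mathfrak p$ of least polynomial degree. By the matrix description, an ideal that meets $\mathbb E\otimes\mathfrak l_n$ nontrivially contains all components of degree at least $n+2$. So in $\Omega_{\mathbb E/\kk}$ each $dZ_b$ of large degree is a combination of those of smaller degree. Hence $\Omega_{\mathbb E/\kk}$ is finite-dimensional.
\end{proof}

\section{Invariant lattices}

In this section, for a given $X\in\K$ we abbreviate $M=M_X$, $\xi=\xi_X$ and $\nabla=\nabla_X$. The first lemma adapts the cyclic vector argument from the theory of differential modules.

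\begin{lemma}\label{lem:exist}
Let $X\in\PP$. Assume that each element of $\PP$ is killed by a monic polynomial in $\xi$ with coefficients in $\kk[X]$. Then there is an $X$-invariant lattice.
\end{lemma}
\begin{proof}
Choose $m\geq0$ with $M\in t^{-m}\m$, and put $\delta N=\xi N+[N,M]$. By (\ref{eq:zc}), $M_{\xi Z}\equiv\delta M_Z$ modulo $t^{-m}\m$. Given a traceless $N$, write $N\equiv\sum_if_iM_{Z_i}$ with $f_i\in\K$ and $Z_i\in\PP$, and put
\begin{align*}
N_j=\sum_i\sum_{l=0}^j\binom jl\,\xi^{j-l}(f_i)\,M_{\xi^lZ_i}\qquad(j\geq0).
\end{align*}
Then $N_0\equiv N$ and $N_{j+1}\equiv\delta N_j$ modulo $t^{-m}\m$. By hypothesis the $\xi^lZ_i$ together involve only finitely many variables. So the pole orders of the $N_j$ are bounded.

We may assume that $M\neq0$. Then $M$ is not scalar, so there is $v\in\kk^2$ such that $v$, $\nabla v$ are independent. Write $\nabla^2v=b\nabla v+cv$. Since $M$ is traceless, $b=\xi\omega/\omega$ with $\omega=\det(v,\nabla v)$. So $b\in\K[[t]]$. If $c\in\K[[t]]$, then $v$, $\nabla v$ span an invariant lattice.

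Suppose instead that $r=|c|^{1/2}>1$, for a $t$-adic absolute value. Write matrices in the basis $v$, $\nabla v$, and use the norm
\begin{align*}
\|N\|=\max\bigl(|N_{11}|,\ r|N_{12}|,\ r^{-1}|N_{21}|,\ |N_{22}|\bigr).
\end{align*}
Multiplication by $C=\sm01c0$ on either side multiplies this norm by $r$, and $\|\delta N-[N,C]\|\leq\|N\|$. Take $N=t^{-n}{\rm diag}(1,-1)$, with $n$ so large that $\|N\|$ exceeds the norms on $t^{-m}\m$. Since $N$ anticommutes with $C$, induction shows that $N_j$ equals $N(2C)^j$ plus a term of smaller norm. So $\|N_j\|\to\infty$, a contradiction.
\end{proof}

\noindent After multiplication by a power of $t$, a lattice has the form
\begin{align*}
\Lambda=\K[[t]]e+t^d\Lambda_0,\qquad e=(1,w)\ \text{ or }\ e=(w,1),
\end{align*}
where $w\in\K[t]$ has degree less than $d$. We call $d$ the {\it depth}. Let $e^\vee$ be the column vector $(-w,1)^{\sf T}$ or $(1,-w)^{\sf T}$ respectively, so that $ee^\vee=0$. We say that $\Lambda$ is {\it minimal for $X$} if $d\geq1$, $\Lambda$ is $X$-invariant, and $\Lambda+t^{d-1}\Lambda_0$ is not.

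\begin{proposition}\label{prop:key}
Let $\Lambda$ be minimal for $X\in\K$. Let $\nu\in t\m$ satisfy $e\nu e^\vee\equiv0\pmod{t^{d+1}}$. Then the derivation with $\partial S=\nu S$ kills $X$ and $w$.
\end{proposition}
\begin{proof}
Let $h$ be $\sm1w01$ or $\sm w110$, so that $e$ is its first row and $e^\vee$ is the second column of $h^{-1}$. Put $D={\rm diag}(1,t^d)$ and $p=Dh$. Then $\Lambda=\Lambda_0p$. Invariance means that $\xi p+pM=M'p$ with $M'\in\m$, and minimality means that $M'_{21}$ is a unit of $\K[[t]]$. The matrices $\nu$ in the statement are those of the form
\begin{align}\label{eq:nu}
\nu=tp^{-1}\lambda p,\qquad\lambda\in\m,\qquad\lambda_{21}\equiv0\pmod{t^d}.
\end{align}
They are orthogonal to both $p^{-1}\m p$ and $\m$. Since $M=p^{-1}M'p-h^{-1}\xi h$, we get $\partial X=(M,\nu)=0$.
\medskip

\noindent {\it Step 1: an identity along the flow of $X$.} Let $\tau=\exp(s\xi)$, an automorphism of $\K[[s]]$. Put $\tilde S=\tau(S)$ and $\tilde M=\tau(M)$. Define $g\in\Mat(\K[t^{\pm1}][[s]])$ by $dg/ds=\tilde Mg$ and $g|_{s=0}=I$. Then $\tilde S=gSg^\dagger$, since both sides solve the same initial value problem. We now allow derivations $\sum_is^i\partial_i$ of $\K[[s]]$, where the $\partial_i$ are derivations of $\K$. For any two of them we claim that
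\begin{align}\label{eq:lag}
\bigl(\partial g\,g^{-1},\ \partial'\tilde S\,\tilde S^{-1}\bigr)+\bigl(\partial'g^\dagger\,(g^\dagger)^{-1},\ S^{-1}\partial S\bigr)=0.
\end{align}
This holds at $s=0$. Put $N=\partial g\,g^{-1}$ and $Y=\partial'\tilde S\,\tilde S^{-1}$. We have
\begin{align*}
&dN/ds=\partial\tilde M+[\tilde M,N],\qquad
dY/ds=\partial'\tilde M+\tilde S\,\partial'\tilde M^\dagger\,\tilde S^{-1}+[\tilde M,Y],\\
&d\bigl(\partial'g^\dagger\,(g^\dagger)^{-1}\bigr)/ds=g^\dagger\,\partial'\tilde M^\dagger\,(g^\dagger)^{-1},\\
&\tilde S^{-1}\partial\tilde S=\tilde S^{-1}N\tilde S+N^\dagger+(g^\dagger)^{-1}S^{-1}\partial S\,g^\dagger.
\end{align*}
So the $s$-derivative of the left side of (\ref{eq:lag}) is $(\partial\tilde M,Y)+(\partial'\tilde M^\dagger,\tilde S^{-1}\partial\tilde S)$. This vanishes by (\ref{eq:hess}) applied to $\tau^{-1}\partial\tau$ and $\tau^{-1}\partial'\tau$. The claim follows.
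\medskip

\noindent {\it Step 2: recovering $\Lambda$ from $g$.} The matrix $u=\tau(p)gp^{-1}$ satisfies $du/ds=\tau(M')u$. So $u=I+sM'+\cdots$ lies in ${\rm GL}_2(\K[[s,t]])$, and $u_{21}$ is $s$ times a unit. We have
\begin{align}\label{eq:g}
g=\tau(h)^{-1}\begin{pmatrix}u_{11}&t^du_{12}\\t^{-d}u_{21}&u_{22}\end{pmatrix}h.
\end{align}
Thus $g$, $g^\dagger=S^{-1}g^{-1}\tilde S$ and their inverses have entries in $t^{-d}\K[[s,t]]$. We may therefore work over $\K((s))((t))$, and in Steps 2 and 3 we extend the scalars of $\m$, $\Lambda_0$, $\Lambda$ to $\K((s))[[t]]$. There $u_{21}$ is a unit, and (\ref{eq:g}) gives
\begin{align}\label{eq:mid}
\Lambda=t^d(\Lambda_0+\Lambda_0g).
\end{align}

\noindent {\it Step 3: derivations that preserve $\Lambda$.} Let $\lambda\in\Mat(\K[[s,t]])$ satisfy
\begin{align}\label{eq:lam}
\lambda_{21}\equiv(u\lambda u^{-1})_{21}\equiv0\pmod{t^d}.
\end{align}
Put $\nu=tp^{-1}\lambda p$ and $\partial S=\nu S$. Then $\nu$ and $g\nu g^{-1}$ lie in $t\m$. Since $\tilde S=gSg^\dagger$, it follows that
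\begin{align*}
S^{-1}\partial S\in t\m\cap tg^\dagger\m(g^\dagger)^{-1}.
\end{align*}
Write $g^\dagger=h_1D'h_2$, where $h_1$, $h_2$ are units of $\m$ and $D'$ is diagonal with powers of $t$ as entries. Differentiating gives $\partial'g^\dagger\,(g^\dagger)^{-1}\in\m+g^\dagger\m(g^\dagger)^{-1}$. So the second term of (\ref{eq:lag}) is zero for every $\partial'$. As $\tau$ is an automorphism, $\partial'\tilde S$ ranges over all of $\n[[s]]$. Hence $\partial g\,g^{-1}\in\m$, and $\partial$ preserves $\Lambda_0g$. By (\ref{eq:mid}) it preserves $\Lambda$, which means that $\partial w=0$.
\medskip

\noindent {\it Step 4: removing $s$.} Since $w$ and $p$ do not involve $s$, each coefficient of $\lambda$ with respect to $s$ gives a derivation of $\K$ that kills $w$. For $f\in\K[[t]]$, the matrices
\begin{align*}
fI,\qquad ft^d\epsilon_{21},\qquad f(u_{21}\epsilon_{11}+u_{22}\epsilon_{12})
\end{align*}
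satisfy (\ref{eq:lam}). In the last one, the coefficients of $s^0$ and $s^1$ are $f\epsilon_{12}$ and $f(M'_{21}\epsilon_{11}+M'_{22}\epsilon_{12})$. Since $M'_{21}$ is a unit, every $\lambda$ in (\ref{eq:nu}) is a sum of the coefficients so obtained.
\end{proof}

\begin{corollary}\label{cor:leaf}
Let $\Lambda$ be minimal for $X\in\K$. Let $S^\circ$ be a point of $\NN$ at which $X$ and $w$ are regular, and let $\circ$ indicate values at this point. Put $f^\circ=(S^\circ)^{-1}e^{\vee\circ}$. Then $X$ takes the value $X(S^\circ)$, wherever it is regular, on the affine subspace
\begin{align*}
\mathcal H(S^\circ)=\{S\in\NN:\ S_0=S^\circ_0,\quad e^\circ Sf^\circ\equiv0\pmod{t^{d+1}}\}.
\end{align*}
\end{corollary}
\begin{proof}
The matrices (\ref{eq:nu}) are closed under multiplication. So each point of $\mathcal H(S^\circ)$ has the form $\exp(\nu^\circ)S^\circ$, where $\nu$ is given by (\ref{eq:nu}) and $\lambda$ has coefficients in $\kk$. The derivation with $\partial S=\nu S$ kills $w$, and hence $\nu$. So $\exp(c\partial)S=\exp(c\nu)S$. Since $\partial X=0$, we get $X(\exp(c\nu^\circ)S^\circ)=X(S^\circ)$ as a power series in $c$. The left side is a rational function of $c$, so we may put $c=1$.
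\end{proof}

\begin{proposition}\label{prop:classical}
If $X\in\kk[\NN]$ has an invariant lattice, then $X\in\gamma(\kk[\alpha])$ for some $\gamma\in G$.
\end{proposition}
\begin{proof}
We may assume that $\kk$ is algebraically closed. We use induction on the least depth $d$ of an $X$-invariant lattice $\Lambda$. If $d=0$ then $X\in\kk[\alpha]$. Let $d\geq1$. Then $\Lambda$ is minimal for $X$, and $X\notin\kk(\alpha)$.
\medskip

\noindent {\it Step 1: the constant term $w_0$ of $w$ lies in $\kk(\alpha)$.} Suppose not. Then $w_0$ and $X$ are both nonconstant on some hyperplane $\alpha={\rm const}$. Choose points $S^\circ$, $S^\bullet$ of this hyperplane at which $w$ is regular, such that both $w_0$ and $X$ take different values at the two points. The vectors $e^\circ$, $e^\bullet$ form a basis of $\kk[[t]]^2$, and $f^\circ$, $f^\bullet$ are nonzero modulo $t$. So the map
\begin{align*}
\Mat(\kk[[t]])\to\kk[[t]]^2,\qquad\eta\mapsto(e^\circ\eta f^\circ,\ e^\bullet\eta f^\bullet)
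\end{align*}
is onto. Also $e^\circ S_0^\circ f^\circ\equiv e^\bullet S_0^\circ f^\bullet\equiv0\pmod t$. Hence some point $S_0^\circ+t\eta$ lies in $\mathcal H(S^\circ)\cap\mathcal H(S^\bullet)$. Since $X$ is a polynomial, Corollary \ref{cor:leaf} gives $X(S^\circ)=X(S^\bullet)$, a contradiction.
\medskip

\noindent {\it Step 2: lowering the depth.} By Step 1, $e$ is proportional modulo $t$ to a vector $(a,b)$ with $a,b\in\kk[\alpha]$ coprime. Define $Q$, $\Delta$, $\rho$ by (\ref{eq:Q}), and put $X'=\rho^{-1}(X)$. By Lemma \ref{lem:sym}, the lattice $\Lambda'=\rho^{-1}(\Lambda Q^{-1})$ has depth $d$ and is minimal for $X'$. Since $(a,b)Q^{-1}=(0,1)$, its vector has the form $e'=(tw',1)$. The lattice
\begin{align*}
\Lambda''=t^{-1}\sigma(\Lambda')W=\K[[t]]e''+t^{d-1}\Lambda_0,\qquad e''=(1,\sigma(w')),
\end{align*}
is $\sigma(X')$-invariant and has depth $d-1$.

We claim that the derivation with $\partial S=e'^\vee e'S$ kills $X'$ and $w'$. If $d=1$, then $X'\in\kk(\beta)$, $w'=0$ and $\partial S=\epsilon_{12}S$, so the claim holds. If $d\geq2$, then $\Lambda''$ is minimal for $\sigma(X')$, because $\Lambda''+t^{d-2}\Lambda_0$ corresponds to $\Lambda'+t^{d-1}\Lambda_0$. By Proposition \ref{prop:key}, the derivation with $\partial''S=te''^\vee e''S$ kills $\sigma(X')$ and $\sigma(w')$. We have $W\sigma(te''^\vee e'')W^{-1}=e'^\vee e'$, so $\partial=\sigma\partial''\sigma$. The claim follows.
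\medskip

\noindent {\it Step 3: $\Delta$ is constant.} Suppose that $\Delta(\alpha_0)=0$ for some $\alpha_0\in\kk$. Let $S^\circ$ be any point at which $X'$ and $w'$ are regular, and now form $e^\circ$, $f^\circ$ from $\Lambda'$. By the claim, and as in the proof of Corollary \ref{cor:leaf}, the functions $X'$, $w'$ are constant along the line $c\mapsto(I+ce^{\vee\circ}e^\circ)S^\circ$. Along this line $e^\circ$ and $f^\circ$ do not change, while $\alpha$ increases by $c$. Apply Corollary \ref{cor:leaf} at the points of the line. We find that $X'(S)=X'(S^\circ)$ whenever $e^\circ Sf^\circ\equiv0\pmod{t^{d+1}}$ and $\alpha(S)$ avoids a certain finite set.

We have $X(S)=X'(\Delta^{-1}QSQ^\dagger)$. So for all but finitely many values of $\alpha$, we have $X(S_0+t\eta)=X'(S^\circ)$ provided that
\begin{align}\label{eq:solve}
\Delta\,e^\circ S_0f^\circ+t\,(e^\circ Q)\,\eta\,(Q^\dagger f^\circ)=0.
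\end{align}
Modulo $t$ we have $e^\circ\equiv(0,1)$ and $f^\circ\equiv(1,0)^{\sf T}$. Therefore
\begin{align*}
e^\circ S_0f^\circ\equiv0,\qquad e^\circ Q\equiv(a,b),\qquad Q^\dagger f^\circ\equiv(\alpha a+b,-a)^{\sf T}\pmod t.
\end{align*}
The last two vectors do not vanish at $\alpha_0$, as $a$, $b$ are coprime. So (\ref{eq:solve}) has a solution $\eta\in\Delta\,\Mat(\mathfrak o[[t]])$, where $\mathfrak o$ is the local ring of $\kk[\alpha]$ at $\alpha_0$. Since $X$ is a polynomial, we may put $\alpha=\alpha_0$ in the identity $X(S_0+t\eta)=X'(S^\circ)$. This gives $X'(S^\circ)=X\sm1{\alpha_0}01$. The right side does not depend on $S^\circ$, so $X'$ is constant. This is a contradiction.
\medskip

\noindent By Step 3, $Q$ is a unit of the ring $\kk[\alpha][J]$, with inverse $\Delta^{-1}(aJ^{-1}+bI)$. Since $\alpha I=J+J^{-1}$, this ring is the Laurent polynomial ring $\kk[J^{\pm1}]$. So $Q$ is a scalar multiple of some $J^n$, and $\rho=L^n$. Hence $\sigma(X')=\sigma L^{-n}(X)$ lies in $\kk[\NN]$. It has an invariant lattice of depth $d-1$, and induction applies.
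\end{proof}

\section{How $\PP$ is related to $\OO_q$}

Let $R$ be a discrete valuation ring with $\mathbb A\subseteq R\subseteq\F$, uniformizer $\pi$ and residue field $\kappa$. Assume that $q$ has odd order $\ell$ in $\kappa$. Then $\ell$ is a unit of $R$, and $\hbar=\ell(q^\ell-q^{-\ell})$ is a nonzero element of $\pi R$. Put
\begin{align*}
\mathcal C=\{z\in\OO_R:\ [z,\OO_R]\subseteq\hbar\OO_R\}.
\end{align*}
This subalgebra is stable under $G$. By the Jacobi identity it is closed under $\{z,z'\}=\hbar^{-1}[z,z']$, and $\mathcal C\cap\pi\OO_R$ is an ideal for this bracket. So the image of $\mathcal C$ in $\OO_\kappa$ is a Poisson algebra contained in the center.

\begin{lemma}\label{lem:frob}
Let $X\in\OO_R$ have nonscalar image in $\OO_\kappa$. Assume that $A$, $A^*$ have $X$-order less than $\ell/2$. Then $T=T_\ell(X)$ lies in $\mathcal C$. Moreover, put $\mathcal D=\hbar^{-1}[T,\,\cdot\,]$, and let $m\geq1$ be such that $(2m)!$ is a unit of $R$. The following hold modulo $\pi\OO_R$.
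\begin{enumerate}
\item[\rm(i)] If $z\in\mathcal C$ has $X$-order at most $m\ell$, then $\mathcal D\prod_{j=1}^m\bigl(\mathcal D^2-j^2(T^2-4)\bigr)z\equiv0$.
\item[\rm(ii)] If $X=A$ and $z=T_\ell(A^*)$, then $L(z)\equiv z+\frac12(\mathcal D^2+T\mathcal D)z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Section 3. Let $R'$ be the localization of $R[\zeta^{\pm1}]$ at the prime $(\pi)$. It is free of rank two over the localization of $R[x]$ at $(\pi)$. Put $\OO'=R'\otimes_{R[x]}\OO_R$, a submodule of $\F(\zeta)\otimes_{\F[x]}\OO_q$. By Lemma \ref{lem:dom}, $\OO_\kappa$ is torsion-free over $\kappa[x]$. Hence $\OO_R\cap\pi^i\OO'=\pi^i\OO_R$ for all $i$.

If $i\not\equiv j\pmod\ell$, then $y_i-y_j$ is a unit of $R'$. So by Lagrange interpolation the components of $A$, $A^*$ lie in $\OO'$. On a component of weight $j$, the map $[T,\,\cdot\,]$ acts as $T_\ell(x)-T_\ell(y_j)\in\hbar R'$. Therefore $T\in\mathcal C$, and $\mathcal D$ preserves $\OO'$.

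Let $z$ be as in (i). Let $z^{(c)}$ be the sum of its components with weight congruent to $c$ modulo $\ell$. By the Chinese remainder theorem, $z^{(c)}\in R'[y]z$, and for $c\not\equiv0$ we even have $z^{(c)}\in R'[y](x-y)z\subseteq\hbar\OO'$. So $z\equiv z^{(0)}=\sum_{|j|\leq m}z_{j\ell}$ modulo $\pi\OO'$. Since $q^{2j\ell^2}\equiv1+j\hbar\pmod{\pi\hbar}$, the map $\mathcal D$ acts on $z_{j\ell}$ as
\begin{align*}
d_j=\hbar^{-1}\bigl(T_\ell(x)-T_\ell(y_{j\ell})\bigr)\equiv-j(\zeta^\ell-\zeta^{-\ell})\pmod\pi.
\end{align*}
These scalars are distinct modulo $\pi$ for $|j|\leq m$, so each $z_{j\ell}$ lies in $\OO'$. Now (i) follows from $(\zeta^\ell-\zeta^{-\ell})^2=T_\ell(x)^2-4$. Part (ii) follows from Lemma \ref{lem:order}, because $L$ preserves $\OO'$ and for $|j|\leq1$,
\begin{align*}
\mu_{j\ell}\equiv\zeta^{-2j\ell}\equiv1+\tfrac12\bigl(d_j^2+(\zeta^\ell+\zeta^{-\ell})d_j\bigr)\pmod\pi.
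\end{align*}
\end{proof}

\begin{proposition}\label{prop:lift}
If $X\in\OO_q$ is nonscalar and integrable, then $X\in\gamma(\F[A])$ for some $\gamma\in G$.
\end{proposition}
\begin{proof}
Let $\F_0$ be the subfield generated by $q$ and the coordinates of $X$ in the basis of Lemma \ref{lem:gr}. It is countable, so it is an increasing union of finitely generated rings $B_n\supseteq\mathbb A$. In a finitely generated domain of characteristic zero, the equation $u+v=1$ has only finitely many solutions in units \cite{lang}. So there is an odd prime $\ell_n>n$ such that $1-q^{\ell_n}$ is not a unit of $B_n$. Choose a prime ideal containing this element, and a discrete valuation ring $R_n$ of the fraction field of $B_n$ that dominates the corresponding local ring. Since $q-1$ is a unit, $q$ has order $\ell_n$ in the residue field $\kappa_n$. Each nonzero element of $\F_0$ is a unit of $R_n$ for large $n$.

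Fix a nonprincipal ultrafilter on the indices $n$. The ultraproduct $\kk$ of the $\kappa_n$ is a field of characteristic zero. Let $\mathcal C_n$ be the algebra $\mathcal C$ for $R_n$. Take the image in $\OO_{\kappa_n}$ of the elements of $\mathcal C_n$ with degree at most $N\ell_n$, and let $\ZZ^N$ be the ultraproduct of these spaces. Then $\ZZ=\bigcup_N\ZZ^N$ is a Poisson $\kk$-algebra on which $G$ acts. It is a domain by Lemma \ref{lem:dom}, and $\dim\ZZ^N\leq\mathsf p(N)$ by Proposition \ref{prop:center}.

By Lemma \ref{lem:frob}(i) with $m=1$, there is a Poisson homomorphism
\begin{align*}
\Phi:\PP\to\ZZ,\qquad\alpha\mapsto(T_{\ell_n}(A))_n,\qquad\beta\mapsto(T_{\ell_n}(A^*))_n.
\end{align*}
It commutes with $G$, by Lemma \ref{lem:frob}(ii) and (\ref{eq:Lcl}). We show that $\Phi$ is an isomorphism. The elements $A_j=(L\sigma)^j(A)$ are the real root vectors of \cite[Section 3.1]{BK}, and satisfy
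\begin{align*}
A_{j+1}=A_{j-1}+\frac{q\,[\,q^{-2}A^*A-AA^*,\,A_j]}{(q-q^{-1})(q^2-q^{-2})};
\end{align*}
see also \cite[Section 5]{qOnsUniv}. By Lemma \ref{lem:dam}, for $j\geq0$ the top degree part of $A_j$ is $E_j$ times a unit of $\mathbb A$. So the top degree part of $T_{\ell_n}(A_j)$ is a unit times $E_j^{\ell_n}$. Hence the elements $\Phi((L\sigma)^j\alpha)$, $j\geq0$, are algebraically independent. By Lemma \ref{lem:P}(iii), $\Phi$ is injective. It sends the $\mathsf p(N)$ monomials in the $Z_b$ of degree at most $N$ into $\ZZ^N$, so it is also surjective.

Let $A$, $A^*$ have $X$-order at most $r$. By Lemma \ref{lem:frob}, the sequence $(T_{\ell_n}(X))_n$ defines an element of $\ZZ$, say $\Phi(\bar X)$. An element of degree at most $N\ell_n$ has $X$-order at most $rN\ell_n$, by Lemma \ref{lem:order}(i). So by Lemma \ref{lem:frob}(i), $\bar X$ satisfies the hypothesis of Lemma \ref{lem:exist}. By that lemma and Proposition \ref{prop:classical}, there is $\gamma\in G$ with $\gamma^{-1}(\bar X)\in\kk[\alpha]$.

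Put $Y=\gamma^{-1}(X)$. For infinitely many $n$, the image of $T_{\ell_n}(Y)$ in $\OO_{\kappa_n}$ lies in $\kappa_n[A]$. The degree in $A^*$ is additive, so the image of $Y$ lies there too. The nonzero coordinates of $Y$ lie in $\F_0$, and so remain nonzero in $\kappa_n$ for large $n$. Hence $Y\in\F[A]$.
\end{proof}

\section{The main results}

\begin{theorem}\label{thm:int}
A nonscalar element of $\OO_q$ is integrable if and only if it equals $\pm T_m(\gamma(A))$ for some $m\geq1$ and $\gamma\in G$.
\end{theorem}
\begin{proof}
Automorphisms preserve integrability. Combine Proposition \ref{prop:lift} with Lemma \ref{lem:cheb}.
\end{proof}

\begin{theorem}\label{thm:aut}
Let $X$, $Y$ generate $\OO_q$ and satisfy the $q$-Dolan/Grady relations. Then $X=\pm\gamma(A)$ and $Y=\pm\gamma(A^*)$ for some $\gamma\in G$ and some choice of signs. Consequently every surjective endomorphism of $\OO_q$ is an automorphism, and
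\begin{align*}
{\rm Aut}(\OO_q)=\Sigma\rtimes G\cong(\mathbb Z_2\times\mathbb Z_2)\rtimes(\mathbb Z*\mathbb Z_2).
\end{align*}
\end{theorem}
\begin{proof}
The elements $X$, $Y$ do not commute, so they are nonscalar. They are integrable by Lemma \ref{lem:order}(i). So $X=\pm T_m(\gamma_1(A))$ and $Y=\pm T_{m'}(\gamma_2(A))$ with $\gamma_1,\gamma_2\in G$. The largest commutative quotient of $\OO_q$ is the polynomial algebra $\F[A,A^*]$, and $L$ acts on it trivially. So each $\gamma_i(A)$ maps to $A$ or $A^*$. The images of $X$, $Y$ generate this quotient, and therefore $m=m'=1$.

Now $\gamma_1^{-1}\gamma_2(A)$ has $A$-order at most $1$ and differs from $A$. By Lemma \ref{lem:G} it equals $L^n(A^*)$ for some $n$. Take $\gamma=\gamma_1L^n$. This proves the first assertion, and shows that every surjective endomorphism lies in $G\Sigma$. The map $L$ commutes with $\Sigma$, and $\sigma$ normalizes $\Sigma$. The action on $\F[A,A^*]$ shows that $G\cap\Sigma=1$.
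\end{proof}

\begin{theorem}\label{thm:twist}
For $\varphi\in{\rm Aut}(\OO_q)$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\varphi$ lies in the free group generated by $L$, $L^*$;
\item[\rm(ii)] every finite-dimensional irreducible $\OO_q$-module on which $A$, $A^*$ are diagonalizable is isomorphic to its twist via $\varphi$;
\item[\rm(iii)] every one-dimensional $\OO_q$-module is isomorphic to its twist via $\varphi$.
\end{enumerate}
These automorphisms form a normal subgroup, and the quotient is dihedral of order $8$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:aut}, ${\rm Aut}(\OO_q)$ acts on $\F[A,A^*]$ through the eight signed permutations of $A$, $A^*$, with kernel $\langle L,L^*\rangle$. This gives the last assertion and the equivalence of (i), (iii). Clearly (ii) implies (iii). Finally, (i) implies (ii): for modules of dimension at least two, apply \cite[Proposition 3.10]{twist} to $L$ and, by symmetry, to $L^*$.
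\end{proof}

\noindent Our arguments leave two questions open. We do not know whether Theorem \ref{thm:aut} holds in positive characteristic. We also do not know whether the hypothesis that $X$, $Y$ generate $\OO_q$ can be weakened to $XY\neq YX$.

\begin{thebibliography}{99}
\bibitem{bas} P. Baseilhac. Deformed Dolan-Grady relations in quantum integrable models. Nuclear Phys. B 709 (2005).
\bibitem{BK} P. Baseilhac and S. Kolb. Braid group action and root vectors for the $q$-Onsager algebra. Transform. Groups 25 (2020); arXiv:1706.08747.
\bibitem{BeckKac} J. Beck and V. Kac. Finite-dimensional representations of quantum affine algebras at roots of unity. J. Amer. Math. Soc. 9 (1996).
\bibitem{BeKo} A. Belov-Kanel and M. Kontsevich. Automorphisms of the Weyl algebra. Lett. Math. Phys. 74 (2005).
\bibitem{bondal} A. Bondal. A symplectic groupoid of triangular bilinear forms and the braid group. Izv. Math. 68 (2004).
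\bibitem{CM} L. Chekhov and M. Mazzocco. Poisson algebras of block-upper-triangular bilinear forms and braid group action. arXiv:1012.5251.
\bibitem{damiani} I. Damiani. A basis of type Poincar\'e-Birkhoff-Witt for the quantum algebra of $\widehat{sl}(2)$. J. Algebra 161 (1993).
\bibitem{DKP} C. De Concini, V. Kac and C. Procesi. Quantum coadjoint action. J. Amer. Math. Soc. 5 (1992).
\bibitem{dix} J. Dixmier. Sur les alg\`ebres de Weyl. Bull. Soc. Math. France 96 (1968).
\bibitem{FG} C. Frohman and R. Gelca. Skein modules and the noncommutative torus. Trans. Amer. Math. Soc. 352 (2000).
\bibitem{augmented} T. Ito and P. Terwilliger. The augmented tridiagonal algebra. Kyushu J. Math. 64 (2010); arXiv:0904.2889.
\bibitem{kac} V. Kac. Infinite dimensional Lie algebras, third edition. Cambridge University Press, 1990.
\bibitem{kolb} S. Kolb. Quantum symmetric Kac-Moody pairs. Adv. Math. 267 (2014).
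\bibitem{lang} S. Lang. Integral points on curves. Publ. Math. IH\'ES 6 (1960).
\bibitem{MS} J. March\'e and C.-L. Simon. Automorphisms of character varieties. Ann. H. Lebesgue 4 (2021).
\bibitem{MR} A. Molev and E. Ragoucy. Symmetries and invariants of twisted quantum algebras and associated Poisson algebras. arXiv:math/0701902.
\bibitem{SZ} J. Song and W. Zhang. Representations of quantum symmetric pairs at roots of unity. arXiv:2601.19670.
\bibitem{qSerre} P. Terwilliger. Two relations that generalize the $q$-Serre relations and the Dolan-Grady relations. In: Physics and Combinatorics 1999, World Scientific, 2001.
\bibitem{pospart} P. Terwilliger. The $q$-Onsager algebra and the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. Linear Algebra Appl. 521 (2017); arXiv:1506.08666.
\bibitem{terLusztig} P. Terwilliger. The Lusztig automorphism of the $q$-Onsager algebra. J. Algebra 506 (2018); arXiv:1706.05546.
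\bibitem{qOnsUniv} P. Terwilliger. The $q$-Onsager algebra and the universal Askey-Wilson algebra. SIGMA 14 (2018), 044; arXiv:1801.06083.
\bibitem{catalan} P. Terwilliger. Using Catalan words and a $q$-shuffle algebra to describe a PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. J. Algebra 525 (2019); arXiv:1806.11228.
\bibitem{twist} P. Terwilliger. Twisting finite-dimensional modules for the $q$-Onsager algebra $\mathcal O_q$ via the Lusztig automorphism. arXiv:2005.00457.
\bibitem{tsu} Y. Tsuchimoto. Endomorphisms of Weyl algebra and $p$-curvatures. Osaka J. Math. 42 (2005).
\bibitem{ugaglia} M. Ugaglia. On a Poisson structure on the space of Stokes matrices. arXiv:math/9902045.
\bibitem{WZ} W. Wang and W. Zhang. An intrinsic approach to relative braid group symmetries on $\imath$quantum groups. arXiv:2201.01803.
\bibitem{yak} M. Yakimov. Rigidity of quantum tori and the Andruskiewitsch-Dumas conjecture. Selecta Math. 20 (2014).
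\bibitem{zhu} H. Zhu. PBW bases and centralisers for the $q$-Onsager algebra. arXiv:2607.10097.
\end{thebibliography}

\end{document}
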